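\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE \bf Scaling Neutrino Mass and Warm Dark\\ Matter without Extra Particles\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5in}
\begin{abstract}
In the scaling version of the scotogenic model, neutrinos get their masses
from keV singlet fermions, which are also warm dark matter. Their abundance
has so far been explained with particles from outside the model. It is shown
that none is needed. The neutrino masses put a sharp lower bound on the
singlet--neutrino interaction, for any Yukawa matrix and however heavy the
inert doublet. For 10 keV singlets and $\lambda_5\le1$, the last radiation
era must then begin below 55 MeV, rather than a few GeV. At this bound, the
couplings which generate neutrino mass also produce the observed dark matter.
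A high reheating temperature is possible too: the third singlet, of mass
$10^{12}$--$10^{13}$ GeV, is created gravitationally, and its late decay
dilutes the other two.
\end{abstract}

\newpage

The origin of neutrino mass and the identity of dark matter may be a single
question. The scotogenic model~\cite{m06} answers it with three singlet
fermions $N_k$ and a scalar doublet $\eta$, odd under an unbroken $Z_2$:
\begin{equation}
{\cal L}\supset h_{\ell k}(\nu_\ell\,\eta^0-\ell\,\eta^+)N_k
-\frac12M_kN_kN_k-\frac12\lambda_5(\Phi^\dagger\eta)^2+{\rm H.c.}
\label{lag}
\end{equation}
Write $\eta^0=(\eta_R+i\eta_I)/\sqrt2$ and choose its phase so that
$\lambda_5>0$. Then $m_R^2-m_I^2=2\lambda_5v^2$, with $v=174$ GeV.
Ma observed~\cite{m12} that for $M_k\ll m_{R,I}$ the one-loop neutrino mass
matrix is proportional to the singlet masses,
\begin{equation}
({\cal M}_\nu)_{\ell\ell'}=\kappa\sum_k h_{\ell k}h_{\ell' k}M_k,\qquad
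\kappa=\frac{x}{32\pi^2},\qquad x=\ln\frac{m_R^2}{m_I^2}.
\label{mnu}
\end{equation}
(A factor 1/2 found later~\cite{mp15} is included.) He proposed that the
$N_k$, or scotinos, weigh about 10 keV and form warm dark matter.

The difficulty is their abundance, which is about $10^3$ times too large if
they thermalize. Two remedies were offered in Ref.~\cite{m12}. One is an
unspecified particle which releases entropy. The other is reheating below a
few GeV, together with a new 2 GeV scalar $S$ which decays to scotinos.
Within the model itself, a thermal keV scotino had been found unable to make
up the dark matter~\cite{akrsz09}. Freeze-in from $\eta$ decay does
work~\cite{myz14,bbs18}, but the keV scotino is then too feebly coupled to
matter for neutrino mass. Low reheating allows larger couplings, and has been
studied for singlets above 1 GeV~\cite{lrs26}.

Three results are obtained here. First, the neutrino masses bound the scotino
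abundance from below for every Yukawa matrix, Eq.~(\ref{rho}). This excludes
the example with $S$. Second, the bound can be reached, which gives a solution
with low reheating and no $S$. Third, there is a solution with high reheating,
Eq.~(\ref{omega}), which uses only the fields of Eq.~(\ref{lag}). In both
solutions, the keV scotinos supply the observed neutrino masses and all of
the dark matter.

At low energy, $\eta_{R,I}$ exchange gives
\begin{equation}
{\cal L}_{\rm eff}=a\,JJ^\dagger
+\frac14\left(\frac1{m_R^2}-\frac1{m_I^2}\right)(J^2+{\rm H.c.}),\qquad
a=\frac12\left(\frac1{m_R^2}+\frac1{m_I^2}\right),
\label{eff}
\end{equation}
where $J=h_{\ell k}\nu_\ell N_k$. Define
\begin{equation}
y_k=\sum_\ell|h_{\ell k}|^2,\qquad G_k=a\,y_k,\qquad G=\sum_kG_k,\qquad
m_*^2=\frac{\lambda_5v^2}{16\pi^2}=192\,\lambda_5~{\rm GeV}^2.
\end{equation}
Let $m_i$ be the neutrino masses and $\Sigma=\sum_im_i$. Pair the heaviest
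neutrino with the heaviest scotino, the next with the next, and so on. Call
the paired masses $M_{(i)}$, and define their weighted harmonic mean $\bar M$
by $\Sigma/\bar M=\sum_im_i/M_{(i)}$. Then, for any number of light singlets
and any $h$ which satisfies Eq.~(\ref{mnu}),
\begin{equation}
\sum_kM_kG_k\ \ge\ \frac{\Sigma}{m_*^2},\qquad\qquad
G\ \ge\ \frac{\Sigma}{m_*^2\bar M}.
\label{floor}
\end{equation}
The mass of $\eta$ does not appear, so the scotinos cannot be decoupled by
making it heavy.

To prove this, let $U^T{\cal M}_\nu U=m={\rm diag}(m_i)$ and write
\begin{equation}
\sqrt\kappa\;U^ThM^{1/2}=P+iQ,
\end{equation}
with $P,Q$ real and $M={\rm diag}(M_k)$. The real part of Eq.~(\ref{mnu}) in
this basis is $PP^T=m+QQ^T$. Since $QQ^T$ is positive semidefinite, the
ordered eigenvalues of $PP^T$ are at least the ordered $m_i$. The matrix
$P^TP$ has the same nonzero eigenvalues, and
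\begin{equation}
\kappa M_ky_k=(P^TP+Q^TQ)_{kk}\ge(P^TP)_{kk}.
\end{equation}
For positive weights $w_k$, von Neumann's trace inequality says that
$\sum_kw_k(P^TP)_{kk}$ is at least the sum obtained by pairing the largest
eigenvalues with the smallest weights. The choices $w_k=1$ and $w_k=1/M_k$
give $\kappa\sum_kM_ky_k\ge\Sigma$ and $\kappa\sum_ky_k\ge\Sigma/\bar M$.
Finally, $a(m_R^2-m_I^2)=\sinh x$, so that
\begin{equation}
\frac a\kappa=\frac1{m_*^2}\,\frac{\sinh x}{x}\ge\frac1{m_*^2},
\end{equation}
and Eq.~(\ref{floor}) follows. The matrix step is related to the bound on the
washout mass in leptogenesis~\cite{fhy02}. That a radiative neutrino mass can
fix the interaction of dark matter with neutrinos was noticed in
Ref.~\cite{bfhpp08}, for MeV thermal relics.

Both inequalities become equalities, up to relative corrections $x^2/6$, for
the aligned couplings
\begin{equation}
h_{\ell k}=U^*_{\ell k}\sqrt{\frac{m_k}{\kappa M_k}},\qquad
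G_k=\frac{m_k}{m_*^2M_k},
\label{align}
\end{equation}
with $M_k$ ordered like $m_k$. These correspond to a unit Casas--Ibarra
matrix~\cite{ci01}. The examples below use Eq.~(\ref{align}) with a common
scotino mass $M$ and
\begin{equation}
\lambda_5=0.4,\qquad m_{\eta^+}\simeq m_{R,I}\simeq m_\eta=1~{\rm TeV},\qquad
m_{1,2,3}\simeq0,\ 8.65,\ 50.1~{\rm meV}.
\label{ex}
\end{equation}
For $M=20$ keV this means $y_2=0.0056$, $y_3=0.033$, and
$G=3.8\times10^{-8}$ GeV$^{-2}$. A moderate $\lambda_5$ is chosen because the
model will be used at high scales. The drift which it induces in the quartic
couplings up to $10^{15}$ GeV is of order
$(8\lambda_5^2/16\pi^2)\ln10^{12}\simeq0.2$.

The strongest laboratory constraint is from $\mu\to e\gamma$~\cite{kms06}.
With $\sin^2\theta_{12,13,23}=0.308,\,0.0222,\,0.47$~\cite{nufit},
\begin{align}
B(\mu\to e\gamma)&=\frac{\alpha}{768\pi}\,
\frac{|\sum_im_iU_{\mu i}U^*_{ei}|^2}{(G_Fm_*^2M)^2}\nonumber\\
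&=(2.95+2.60\cos\delta)\times10^{-13}
\left(\frac{8~{\rm keV}}{\lambda_5M}\right)^2.
\label{meg}
\end{align}
For $M=20$ keV and the best-fit phase $\delta=212^\circ$ this is
$7\times10^{-14}$, half of the present limit~\cite{meg25}. For $M\ge40$ keV,
every $\delta$ is allowed. In a supernova, the energy loss by lepton pair
annihilation is estimated to be $(4.1~{\rm TeV}/\Lambda)^4$ times the SN 1987A
limit, for a vector operator with coefficient
$1/\Lambda^2$~\cite{mmsz23}. Such an operator has four chiral parts. Here
there are two, for $\nu$ and $\ell$, each of strength $G/2$ after a Fierz
transformation. Hence $\Lambda^4=8/G^2=(8.6~{\rm TeV})^4$ for $M=20$ keV, and
the loss is about 5 percent of the limit.

Scotinos of equal mass do not decay, so there are no X-rays. The degeneracy
need not be exact. The columns of Eq.~(\ref{align}) are orthogonal, and as in
the $A_4$ model of Ref.~\cite{bmnr13}, the amplitude for $N_k\to N_j\gamma$
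then vanishes up to terms suppressed by $m_\tau^2/m_\eta^2$.

Consider now the production of scotinos at temperatures
$M_k\ll T\ll m_{R,I}$. Let $N$ and $\bar N$ denote the two helicities. For
$\nu\bar\nu\to N_j\bar N_k$, the first term of Eq.~(\ref{eff}) gives, after
summing over the flavors of $\nu$ and $\bar\nu$,
\begin{equation}
|{\cal A}|^2=G_jG_k\,t^2,\qquad \sigma=\frac{G_jG_k\,s}{48\pi}.
\label{sigma}
\end{equation}
The angular average of $s$ times the relative velocity $1-\cos\theta$ is
$8E_1E_2/3$. Each thermal integral therefore yields
$\rho_0=7\pi^2T^4/240$, the energy density of one neutrino state. Since $N_k$
may be either final particle,
\begin{equation}
\dot n_k+3Hn_k=\xi\,\frac{G_kG\,\rho_0^2}{9\pi}.
\label{boltz}
\end{equation}
Here $\xi=1$ for this process alone. Charged leptons raise it, to 2 if they
are all relativistic and the scalars are degenerate. The second term of
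Eq.~(\ref{eff}) involves other helicities, so it only adds a further rate,
of relative order $x^2$. Thus $\xi\ge1$.

Inverse reactions and Pauli blocking may be dropped. The observed
$\Omega h^2=0.12$ corresponds to $\sum_kM_kY_k=0.437$ eV, where $Y_k$ is the
number per unit entropy. The equilibrium value of $Y_k$ is $0.417/g$, where
$g$ counts the relativistic degrees of freedom. An acceptable $Y_k$ is
therefore below 2 percent of equilibrium for $M_k\ge5$ keV and $g\le90$.

Let $T_R$ be the temperature at which the last radiation era begins, so that
entropy is conserved afterwards. Assume, as in Ref.~\cite{m12}, that the
scotinos survive until today. The entropy density is $2\pi^2gT^3/45$ and
$H=\pi\sqrt{g/90}\,T^2/M_P$, with $M_P=2.435\times10^{18}$ GeV. Integrating
Eq.~(\ref{boltz}) down from $T_R$ and using Eq.~(\ref{floor}),
\begin{equation}
\sum_kM_kY_k\ \ge\ \frac{49\sqrt{90}}{69120}\,\frac{M_PT_R^3}{g^{3/2}}\;
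G\sum_kM_kG_k\ \ge\ 6.7\times10^{-3}\,
\frac{M_PT_R^3}{g^{3/2}}\,\frac{\Sigma^2}{m_*^4\bar M}.
\label{rho}
\end{equation}
Here $g$ is taken at $T_R$. Its decrease at lower temperatures can only
increase the yield, and so can any scotinos made before $T_R$. Hence
\begin{equation}
T_R\ \le\ 55~{\rm MeV}\;\lambda_5^{2/3}
\left(\frac{\bar M}{10~{\rm keV}}\right)^{1/3}
\left(\frac{0.059~{\rm eV}}{\Sigma}\right)^{2/3}
\left(\frac g{15}\right)^{1/2}.
\label{TR}
\end{equation}
A radiation era which starts above $m_\eta$ is covered too, since the
integration may begin at any temperature within it. Oscillation data require
$\Sigma\gtrsim0.059$ eV.

The example of Ref.~\cite{m12} has $M_k\simeq10$ keV, $m_R=240$ GeV and
$m_I=150$ GeV, i.e.\ $\lambda_5=0.58$. Equation~(\ref{TR}) then requires
$T_R<40$ MeV, fifty times below the mass of $S$. The thermal population of
$S$ assumed there is thus excluded, whatever the Yukawa matrix. Even
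$\lambda_5=4\pi$ would allow only $T_R\simeq0.65$ GeV.

The same calculation shows that $S$ is not needed. Take the aligned couplings,
and let the Universe reheat suddenly with no scotinos present. The observed
density is then obtained when $T_R$ equals the right-hand side of
Eq.~(\ref{TR}) times $\xi^{-1/3}$, apart from the variation of $g$. This
factor lies between 0.79 and 1, and is very close to 1 once the muons have
disappeared, so the bound is essentially optimal. Moreover, by
Eqs.~(\ref{align}) and (\ref{boltz}), neutrino annihilation divides the dark
matter among the scotinos as
\begin{equation}
\Omega_1:\Omega_2:\Omega_3=m_1:m_2:m_3,
\end{equation}
whatever their masses. The mechanism is ultraviolet freeze-in~\cite{eku15},
recently applied to warm dark matter with a Higgs portal~\cite{fo26}. Here
its strength is fixed by the neutrino masses.

By energy conservation, the mean energy of a new scotino is that of a thermal
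neutrino weighted by its energy, namely $4.11\,T$. A thermal relic of mass
$m_W$ has mean momentum $3.15\,T_W$, where $(T_W/T)^3=1.05\,g~{\rm eV}/m_W$.
Equating the mean velocities, which is the usual approximate
recast~\cite{ht17}, gives
\begin{equation}
M=63~{\rm keV}\left(\frac{m_W}{6.5~{\rm keV}}\right)^{4/3}
\left(\frac{15}g\right)^{1/3}.
\label{warm}
\end{equation}
Milky Way satellites require $m_W>6.5$ keV and the Lyman-$\alpha$ forest
$m_W>5.7$ keV~\cite{wdm}. Thus Eq.~(\ref{ex}) with $M=100$ keV and
$T_R\simeq60$ MeV is a solution. It has $\xi\simeq1.2$ and acts as warm dark
matter with $m_W\simeq9$ keV.

The second solution starts from a hot Universe. By Eq.~(\ref{TR}), a late
release of entropy is then unavoidable, but the model can provide it. If
$m_1=0$, the singlet $N_1$ drops out of Eq.~(\ref{align}), and its mass is
free. Let it be very heavy, call it $N_H$, and give it tiny couplings
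$h_{\ell H}$. It decays to $\eta$ and a lepton, with
\begin{equation}
\Gamma_H=\frac{y_HM_H}{8\pi}.
\end{equation}
Dilution by a heavier singlet is a familiar idea~\cite{ask06}. It normally
requires that few of the decays produce dark matter, because such particles
are hot~\cite{nz23}. Here $Z_2$ forces \emph{every} decay to end in a scotino,
so if $N_H$ were as abundant as $N_2$ or $N_3$, a third of the dark matter
would be hot. The way out is for $N_H$ to be very rare, and for its decay
products to lose their energy in the plasma.

The expansion of the Universe creates just such a population. If inflation
ends with $H\gg M_H$ and is followed by radiation, a Majorana fermion is
produced with~\cite{cyz12,klp23}
\begin{equation}
Y_H\simeq2.3\times10^{-3}\,(M_H/M_P)^{3/2},
\label{grav}
\end{equation}
independently of the inflationary scale. (This is half of the Dirac value in
Eq.~(51) of Ref.~\cite{klp23}.) Right-handed neutrinos of gravitational origin
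have been used before to reheat the Universe~\cite{hy19}.

The two light scotinos are in equilibrium at early times. Dividing
Eq.~(\ref{boltz}) by their equilibrium density gives the rate
$0.016\,\xi G_kGT^5$. For $M=20$ keV it falls below $H$ between 0.4 and 0.8
GeV, where $g=g_f\simeq65$. Each is left with $Y_k=0.417/g_f$, so a dilution
factor $D\simeq600$ is needed. Meanwhile $N_H$ comes to dominate the energy
density. Define its decay temperature by $\Gamma_H=3H(T_d)$, with $H$ as in
a radiation era. Nucleosynthesis and the microwave background require
$T_d>6$ MeV~\cite{b25}. In this convention, the entropy release of
Ref.~\cite{st85} is
\begin{equation}
D=\frac{1.83\,g^{1/4}M_HY_H}{(\sqrt{8\pi}\,M_P\Gamma_H)^{1/2}}
=0.82\,\frac{M_HY_H}{T_d}.
\end{equation}
Hence
\begin{equation}
\Omega_Nh^2\simeq0.12\left(\frac{M_2+M_3}{40~{\rm keV}}\right)
\left(\frac{65}{g_f}\right)\left(\frac{T_d}{8~{\rm MeV}}\right)
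\left(\frac{2.5\times10^{12}~{\rm GeV}}{M_H}\right)^{5/2}.
\label{omega}
\end{equation}
An error of a factor of three in Eq.~(\ref{grav}) would change $M_H$ by only
a factor of 1.6. The condition $H\gg M_H$ can be met, since the limit on
tensor modes~\cite{bk21} allows $H$ up to $4.7\times10^{13}$ GeV.

The reference values in Eq.~(\ref{omega}) give $Y_H=2\times10^{-12}$,
$\Gamma_H=9\times10^{-23}$ GeV, and $\sqrt{y_H}=3\times10^{-17}$. This
coupling is stable under radiative corrections, because $N_H$ has its own
$Z_2$ when it vanishes. It also makes the effects of $N_H$ on ${\cal M}_\nu$,
$M_{2,3}$ and $m_\eta$ negligible. For instance,
$\delta m_\eta^2\sim y_HM_H^2/16\pi^2<10^{-10}$ GeV$^2$. The diluted scotinos
have a thermal spectrum, with $m_W=2^{1/4}M=24$ keV.

Some scotinos are made anew near $T_d$. Equation~(\ref{rho}) puts them at
2 percent of the dark matter, up to a factor of order one because the decay
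is gradual. By Eq.~(\ref{warm}) they have $m_W\simeq2.5$ keV. This is
harmless, since 16 percent is allowed even for $m_W=1$ keV~\cite{gg25}.

It remains to follow the scotinos from $N_H$ decay. They are only
$Y_H/(2\times10^{-5})\sim10^{-7}$ of the total in number, but they are born
with a quarter of the released energy. If they kept it, they would give
$\Delta N_{\rm eff}\simeq2$. They lose it by scattering, as nonthermal
neutralinos can~\cite{hkn01}, through the couplings required by the neutrino
masses.

At energies $E\gg m_\eta^2/T$, it is enough to consider
$N_k\gamma\to\eta^\pm\ell^\mp$. Fold the cross section
$\pi y_k\,\delta(\hat s-m_\eta^2)$ for $N_k\ell\to\eta$ with the splitting
function for $\gamma\to\ell\bar\ell$. To leading logarithm, and summed over
photon polarizations,
\begin{equation}
\sigma=\frac{\alpha y_k}{2s}\,[z^2+(1-z)^2]\,L,\qquad
z=\frac{m_\eta^2}s,\qquad L=\ln\frac s{m_\ell^2}.
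\end{equation}
For $z\ll1$, the thermal integral $\int d^3p\,f_\gamma/[(2\pi)^3p]=T^2/12$
gives
\begin{equation}
\Gamma_{\rm sc}=\frac{\alpha y_kLT^2}{48E},\qquad
\frac{\Gamma_{\rm sc}}H\simeq30\left(\frac{y_k}{0.0056}\right)
\left(\frac L{20}\right)\left(\frac{M_H/2}E\right).
\end{equation}
The $\eta$ decays at once and returns half of its energy, on average, to a
scotino. Thus even the most energetic and most weakly coupled scotinos are
slowed well within a Hubble time, and the rate grows as they slow down.

At $E\ll m_\eta^2/T$, elastic scattering on neutrinos and antineutrinos takes
over. Crossing Eq.~(\ref{sigma}) gives the cross sections $G_kGs/16\pi$ and
$G_kGs/48\pi$, with mean fractional energy losses 1/2 and 1/4. Using
$G_k\ge G_2$ and $\langle E^2\rangle\ge\langle E\rangle^2$,
\begin{equation}
\frac{d\langle E\rangle}{dt}\le-H\langle E\rangle-b\langle E\rangle^2,\qquad
b=\frac83\left(\frac1{32\pi}+\frac1{192\pi}\right)G_2G\rho_0
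=\frac{7G_2G\rho_0}{72\pi}.
\end{equation}
Therefore $d(T/\langle E\rangle)/dt\ge bT$. Integrating over the radiation era
below $T_d$, the final energy obeys
\begin{equation}
\frac{\langle E\rangle}T\le\frac{E_*}{T_d},\qquad
E_*=\left.\frac{3H}b\right|_{T_d}\simeq10^4~{\rm GeV},
\end{equation}
regardless of its initial value. Between the two regimes, the $\eta$
resonance only adds to the loss. The primary scotinos thus keep a fraction
$E_*/M_H\lesssim10^{-8}$ of the released energy.

The showers of ordinary particles also produce scotinos~\cite{hkmy14}. These
are estimated here only in order of magnitude, without solving the cascade
equations. Making a real $\eta$ pair takes an energy
$E_\eta\sim m_\eta^2/3T_d\simeq4\times10^7$ GeV. Suppose that every shower
particle of this energy does so. The yield is then
$T_d/E_\eta\sim2\times10^{-10}$, or $10^{-5}$ of the dark matter, and the
energy fraction kept is $E_*/E_\eta\sim3\times10^{-4}$. At lower energies,
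Eq.~(\ref{sigma}) competes with the weak cross section $G_F^2s/2\pi$. A
collision makes scotinos with probability
$\epsilon\lesssim G^2/24G_F^2\simeq5\times10^{-7}$. (Above the $Z$ pole
$\epsilon$ grows like $E$, but only a fraction $E_*/E$ of the energy is kept.)
The yield above energy $E$ is of order $\epsilon T_d/E$, which is below
$10^{-3}$ of the dark matter for $E>100\,T_d$. The energy fraction is of order
$\epsilon\ln(E_*/T_d)\sim10^{-5}$. Altogether $\Delta N_{\rm eff}$ is at most
a few times $10^{-3}$, against an observational limit of order 0.1.

A spatial variation of $Y_H$ would appear as dark-matter isocurvature, a
concern raised in Ref.~\cite{klp23}; see also Ref.~\cite{nz26}. However,
Eq.~(\ref{grav}) is established locally when $H\simeq M_H$, and depends on
nothing but $M_H/M_P$. After single-field inflation it is the same in every
Hubble patch, up to shot noise, so the perturbations on observable scales
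remain adiabatic~\cite{w04}.

Both solutions can be tested. The lightest scotinos put Eq.~(\ref{meg}) near
the final sensitivity of MEG II, $6\times10^{-14}$. At colliders, $\eta^\pm$
behaves like a left-handed slepton with a massless neutralino, and 1 TeV is
above the limit of about 700 GeV~\cite{atlas}. For aligned couplings its
leptonic branching fractions are $\sum_im_i|U_{\ell i}|^2/\Sigma$, about 0.06,
0.46 and 0.48 for $e$, $\mu$ and $\tau$. The decay is prompt and goes directly
to dark matter. The second solution also predicts a practically massless
lightest neutrino. For normal ordering, this means $\Sigma=0.059$ eV and an
effective mass of 1.5 to 3.7 meV in neutrinoless double beta decay.

In conclusion, scaling neutrino mass and warm dark matter can be realized
with the particles of the 2006 model alone. The neutrino masses force the
scotinos to interact at least as strongly as in Eq.~(\ref{floor}), so the last
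radiation era must begin below the temperature in Eq.~(\ref{TR}). If the
Universe reheats to that temperature, scotinos above about 60 keV are viable
and are made in the right amount. If it reheats to a high temperature,
scotinos of 20 keV are viable, with the third singlet supplying the entropy.
The latter solution needs high-scale inflation and one very small, though
technically natural, Yukawa coupling. Neither solution explains the baryon
asymmetry.

\end{document}
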